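\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\LL}{\mathbb L}
\newcommand{\ok}{\overline k}
\newcommand{\oZ}{\overline Z}
\newcommand{\oo}{\mathfrak o}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}

\title[Refined open intersection numbers: a short proof]{A short proof of the combinatorial formula and the matrix model for refined open intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexandrov, Buryak and Tessler refined the open intersection numbers by recording how the marked points are distributed among the boundary components of a surface. They expressed these numbers as sums over nodal ribbon graphs and deduced a two-matrix model. We give a short proof of both results, starting from the geometric definition of the numbers and Strebel's cell decomposition. We attach explicit polytopes to the corners of the moduli space and extend Kontsevich's connection over them, so that one application of Stokes' theorem removes all boundary terms. The Catalan numbers in the formula count simplices in these polytopes. The signs and the powers of two come from a single Pfaffian.
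\end{abstract}

\maketitle

\section{Introduction}

Let $\oM_{g,l}$ be the moduli space of stable curves of genus $g$ with marked points $z_1,\dots,z_l$. The cotangent lines at $z_i$ form a line bundle $\LL_i$. The integrals of monomials in the classes $\psi_i=c_1(\LL_i)$ are the closed intersection numbers $\langle\tau_{a_1}\cdots\tau_{a_l}\rangle^c_g$. E.~Witten predicted \cite{Wit91} that their generating series
\[
F^c=\sum\langle\tau_{a_1}\cdots\tau_{a_l}\rangle^c_g\,\frac{t_{a_1}\cdots t_{a_l}}{l!}
\]
is governed by the KdV hierarchy, and M.~Kontsevich proved this in \cite{Kon92}. The geometric half of his proof is the identity
\begin{equation}\label{eq:closed}
\sum_{a_1,\dots,a_l\ge0}\langle\tau_{a_1}\cdots\tau_{a_l}\rangle^c_g\prod_{i=1}^l\frac{(2a_i-1)!!}{\lambda_i^{2a_i+1}}
=\sum_G\frac{2^{-v(G)}}{|\Aut G|}\prod_e\frac2{\lambda_i+\lambda_j}.
\end{equation}
Here $G$ runs over trivalent ribbon graphs of genus $g$ with $l$ labeled faces, $v(G)$ is the number of vertices, and $i,j$ are the faces on the two sides of the edge $e$.

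The corresponding theory for surfaces with boundary is due to R.~Pandharipande, J.~P.~Solomon and R.~J.~Tessler \cite{PST24} in genus $0$, and to Solomon and Tessler in higher genus; the general construction is published in \cite{Tes23}. Its moduli space $\oM_{g,k,l}$ parameterizes stable surfaces with $k$ boundary and $l$ interior marked points, whose double has genus $g$, and which carry a kind of spin structure called a grading. It is a compact oriented orbifold with corners of dimension $3g-3+k+2l$. The open intersection numbers are the Euler numbers of the bundles $E=\bigoplus_i\LL_i^{\oplus a_i}$ relative to canonical boundary conditions $s$. Tessler \cite{Tes23} found an open version of \eqref{eq:closed}, and A.~Buryak and Tessler \cite{BT17} turned it into a matrix integral.

\subsection{Refined and very refined open intersection numbers}

Let $\ok=(k_1,\dots,k_b)$ be an unordered tuple of non-negative integers with sum $k$. The surfaces whose smoothing has $b$ boundary circles, carrying $k_1,\dots,k_b$ marked points, form an open and closed part $\oM_{g,\ok,l}$ of $\oM_{g,k,l}$. A.~Alexandrov, Buryak and Tessler \cite{ABT17} introduced the \emph{very refined open intersection numbers}
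\[
\langle\tau_{a_1}\cdots\tau_{a_l}\sigma^{\ok}\rangle^o_g:=2^{-\frac{g+k-1}2}\int_{\oM_{g,\ok,l}}e(E,s),
\]
which are set to zero unless $2\sum a_i=3g-3+k+2l$, and the series
\[
\widetilde F^o:=\sum\langle\tau_{a_1}\cdots\tau_{a_l}\sigma^{\ok}\rangle^o_g\,\frac{t_{a_1}\cdots t_{a_l}\,q_{k_1}\cdots q_{k_b}}{k!\,l!},
\qquad \widetilde\tau^o:=\exp(\widetilde F^o+F^c).
\]
Summing over $\ok$ with $b$ fixed gives their \emph{refined} numbers. The main results of \cite{ABT17} are a combinatorial formula for these numbers and a matrix model for $\widetilde\tau^o$. They are Theorems~\ref{thm:comb} and~\ref{thm:matrix} below.

To our knowledge, the only existing proof is the one in \cite{ABT17}, which goes through the argument of \cite{Tes23} while keeping track of the boundary components. That argument constructs an explicit angular form for a sum of line bundles and integrates it by parts repeatedly, once for each codimension of a corner. It also encodes gradings by Kasteleyn orientations of nodal graphs and evaluates a signed sum over them. These steps occupy Sections 3, 5 and 6 of \cite{Tes23}.

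In this paper we replace them by two short arguments.
\begin{itemize}
\item Kontsevich's connection on $\LL_i$ is a weighted average over the corners of the $i$-th face. We add collars to the moduli space, along which the weight of an illegal half-node decreases to zero. On the new boundary the connection and the boundary conditions both come from a space of smaller dimension, so no boundary term is left (Proposition~\ref{prop:collar}).
\item The signed number of gradings of a graph is proportional to the Pfaffian of Kontsevich's $2$-form, because the two obey the same recursion (Lemma~\ref{lem:sign}). Hence only the square of the Pfaffian is needed, and this is an elementary determinant (Lemma~\ref{lem:det}).
\end{itemize}
What we take from \cite{Tes23} is listed in Section~\ref{sec:review}. It consists of the objects needed to define the numbers, including the existence of the canonical orientation, and of Strebel's decomposition. We use no explicit description of the gradings or of the orientation, and no statement from \cite{ABT17}.

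\begin{remark}
Several ideas below have earlier sources. The vanishing of terms pulled back from a smaller base is the principle behind the boundary conditions of \cite{PST24}, and it is used throughout \cite{Tes23}. The monomials in \eqref{eq:expand} are Tessler's Kasteleyn orientations, and their relation to Kontsevich's constant was found in \cite{Tes23}. For other computations of that constant in the closed case see \cite[Appendix~C]{Kon92} and \cite{CMS10}. The fibers of our collars are the polytopes of R.~Stanley and J.~Pitman \cite{SP02}. A different way of gluing pieces onto open moduli spaces is the point insertion technique of Tessler and Y.~Zhao \cite{TZ23}. The diagram expansion in Section~\ref{sec:matrix} is that of \cite{BT17,ABT17}, and is included to make the proof complete.
\end{remark}

\begin{remark}
In \cite{ABT17} an extension of the matrix model is conjectured to equal the Kontsevich--Penner model. We do not address this conjecture. G.~Wang \cite{Wan25} studies it starting from the matrix integrals. B.~Safnuk \cite{Saf16} obtains the Kontsevich--Penner model from a different definition of open intersection numbers.
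\end{remark}

\subsection{Organization of the paper}

In Section~\ref{sec:comb} we recall the geometric construction, state the combinatorial formula and prove it. In Section~\ref{sec:matrix} we derive the matrix model.

\section{Very refined open intersection numbers}\label{sec:comb}

\subsection{Reviewing the geometric construction}\label{sec:review}

We use the following facts. For (A)--(C) see \cite[Section~2]{Tes23}, and for (D) see \cite{Str84} and \cite[Section~4]{Tes23}.

\smallskip
\noindent(A) \emph{Gradings.} A grading of a smooth surface $\Sigma$ consists of a real spin structure on its double and a direction in the real part of the spin bundle over $\partial\Sigma$, which jumps at the boundary marked points. Gradings have no automorphisms, and they form a finite covering of the moduli space of smooth surfaces. They exist only if $g+k$ is odd, and a disk with $k$ odd has exactly one.

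At a boundary node the direction jumps at one half-node, called \emph{legal}, and does not jump at the other, called \emph{illegal}. Suppose all nodes of a surface are boundary nodes. To grade it is to choose the legal half-nodes and to grade the components of the normalization, where legal half-nodes count as marked points and illegal ones are erased. These gradings are in bijection with the gradings of a nearby smooth surface.

\smallskip
\noindent(B) \emph{Orientation.} The points of $\oM_{0,3,0}$ and $\oM_{0,1,1}$ are positive. Near a surface with a single boundary node the canonical orientation is
\begin{equation}\label{eq:or}
\oo=d\xi\wedge dt\wedge\oo'.
\end{equation}
Here $t\ge0$ is the inward normal coordinate and $\xi$ is the position of the illegal half-node along the oriented boundary. The factor $\oo'$ is the product of the canonical orientations for the components of the normalization, with the illegal half-node erased.

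\smallskip
\noindent(C) \emph{Boundary conditions.} To form the \emph{base} of a nodal graded surface, normalize it, keep the components that contain some $z_i$, erase the illegal half-nodes, and forget the labels of all special points other than the $z_i$. A boundary circle contracted to a point is treated as an interior half-node, so its direction is forgotten. The numbers are computed with any nowhere vanishing $s=\bigoplus s_{ij}$ over $\partial\oM_{g,k,l}$, where the $s_{ij}$, $1\le j\le a_i$, are special canonical multisections of $\LL_i$. All we need is that these are continuous and depend only on the base.

\smallskip
\noindent(D) \emph{Cells.} Let $l\ge1$ and fix perimeters $p_1,\dots,p_l>0$. Strebel's differential on the double defines a metric ribbon graph in $\Sigma$ that contains $\partial\Sigma$ and has a face of perimeter $p_i$ around each $z_i$. The boundary marked points do not affect the differential, and are added as vertices. This identifies the smooth locus with the space of graded metric ribbon graphs with these perimeters.

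Applying the construction to each component that contains some $z_i$ gives a continuous map of degree one from $\oM_{g,\ok,l}$ onto a compact orbi-cell complex $K$. A point of $K$ determines the base. The closed cells are polytopes of edge lengths, and their faces are obtained by contracting edges. The unit circle bundle of $\LL_i^*$ is pulled back from the bundle over $K$ whose fiber is the boundary of the $i$-th face.

\smallskip
Besides a boundary node there is one other degeneration of codimension one: a boundary circle without marked points may contract. Such walls come in pairs, exchanged by reversing the direction along that circle, and this reversal changes the orientation. To see this, pinch an arc joining the circle to another boundary circle, which exists because $g+k$ is odd. In the normalization the first circle becomes an interval, of length $\delta$ say. The reversal moves the illegal half-node from one end of the interval to the other, and the two bases differ by sliding the legal point along it. So \eqref{eq:or} gives $d\delta\wedge dt\wedge\oo'$ in one case and its opposite in the other. By (C), $s$ agrees on the two walls, so we may glue them together. From now on the boundary consists of the surfaces with a boundary node, and $\partial K$ denotes its image in $K$.

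\subsection{A combinatorial formula for the very refined numbers}

\begin{definition}
A \emph{critical graph} is a ribbon graph as in (D), on a smooth surface and without its metric, whose boundary marked points are bivalent and whose other vertices are trivalent. A disk with three boundary marked points and $l=0$ is also regarded as a critical graph, and is called a \emph{ghost}. A critical graph is \emph{odd} if each boundary circle carries an odd number of marked points. We write $g(G)$, $b(G)$, $v_I(G)$ and $e_I(G)$ for its doubled genus and its numbers of boundary circles, internal vertices and internal edges.

A \emph{critical nodal graph} $G$ is a connected graph obtained from critical graphs $G_i$ as follows. Some of their marked points are declared legal half-nodes. Each of these is attached to its own illegal half-node, which is a new point inside a boundary edge of a non-ghost component. The faces and the remaining marked points are labeled. The edges of $G$ are those of the $G_i$, and $m(e)$ is the number of illegal half-nodes on $e$. We call $G$ \emph{odd} if all $G_i$ are odd. The \emph{type} $(g,\ok,l)$ of $G$ is that of the surface obtained by smoothing its nodes.
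\end{definition}

Let $C_m=\frac1{m+1}\binom{2m}m$ be the Catalan numbers, and put
\[
\lambda(e):=\begin{cases}
(\lambda_i+\lambda_j)^{-1},&\text{for an internal edge between faces $i$ and $j$},\\
C_{m(e)}\,\lambda_i^{-2m(e)-1},&\text{for a boundary edge of face $i$},\\
1,&\text{for an edge of a ghost}.
\end{cases}
\]

\begin{theorem}[\cite{ABT17}]\label{thm:comb}
If $2g-2+k+2l>0$, then
\begin{multline}\label{eq:main}
2^{\frac{g+k-1}2}\sum_{a_1,\dots,a_l\ge0}\langle\tau_{a_1}\cdots\tau_{a_l}\sigma^{\ok}\rangle^o_g\prod_{i=1}^l\frac{2^{a_i}(2a_i-1)!!}{\lambda_i^{2a_i+1}}\\
=\sum_G\frac{\prod_i2^{v_I(G_i)+g(G_i)+b(G_i)-1}}{|\Aut G|}\prod_e\lambda(e),
\end{multline}
where $G$ runs over the odd critical nodal graphs of type $(g,\ok,l)$.
\end{theorem}

Summation over $\ok$ gives the formula for the refined numbers, and summation over $b$ as well gives the formula of \cite{Tes23}.

If $g+k$ is even, there are neither gradings nor odd graphs. If $l=0$, both sides vanish except for $g=0$, $k=3$, where both equal $2$. So in proving the theorem we assume that $l\ge1$ and that $2n:=3g-3+k+2l$ is even.

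\subsection{Signs and powers of two}

In this subsection $G$ is any critical graph other than a ghost, and the edge lengths $\ell_e$ range over the whole positive orthant. An internal edge has two \emph{sides} and a boundary edge has one. Number the sides of each face counterclockwise, let $\theta_a$ be the differential of the length of side $a$, and put
\[
\Omega:=\sum_{i=1}^l\Omega_i,\qquad \Omega_i:=\sum_{a<a'\text{ in face }i}\theta_a\wedge\theta_{a'}.
\]
Let $d\ell$ be the product of all $d\ell_e$ in some order, and let
\[
\nu_G=\rho_G\,d\ell
\]
be the top-degree part of $e^\Omega\wedge dp_1\wedge\dots\wedge dp_l$. Each grading $\kappa$ of $G$ gives the orthant the orientation $\oo\wedge dp_1\wedge\dots\wedge dp_l$. Let $\varepsilon_\kappa=\pm1$ be the sign of this orientation relative to $d\ell$.

\begin{lemma}\label{lem:det}
If $G$ is odd, then $\rho_G^2=2^{2v_I+g+b-1}$. Otherwise $\rho_G=0$.
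\end{lemma}

\begin{proof}
Let $V$ be the Euclidean space with the sides as an orthonormal basis. Let $\phi$ send each side to the next one in its face. Let $\iota$ exchange the two sides of each internal edge and fix the boundary sides. For $\zeta\ne1$, define $\phi_\zeta$ like $\phi$, but with a factor $\zeta$ on the step from the last side of each face to the first. Then $\det(1-\phi_\zeta)=(1-\zeta)^l$, and on each face the operator $J=(1-\phi_\zeta)^{-1}(1+\phi_\zeta)$ has entries
\[
J_{aa'}=\sgn(a-a')+\mu,\qquad \mu=\frac{1+\zeta}{1-\zeta}.
\]
The operator $(1-\phi_\zeta)^{-1}(1+\phi_\zeta\iota)$ is the identity on $\ker(\iota+1)$ and equals $J$ on $V^+=\ker(\iota-1)$. So its determinant is that of the compression of $J$ to $V^+$.

The sums of the sides of the edges form an orthogonal basis of $V^+$ with Gram determinant $2^{e_I}$. In this basis the bilinear form $J$ has matrix $W+\mu P^tP$, where $-W$ is the skew matrix of $\Omega$ and $P$ is the matrix of the map $\ell\mapsto p$. Therefore
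\[
\mu^l\det\begin{pmatrix}W&P^t\\-P&\mu^{-1}\end{pmatrix}=\det(W+\mu P^tP)=2^{e_I}(1-\zeta)^{-l}\det(1+\phi_\zeta\iota).
\]
As $\zeta\to1$, the block matrix tends to a skew matrix with Pfaffian $\pm\rho_G$. Hence
\[
\rho_G^2=2^{e_I-l}\det(1+\phi\iota).
\]
The permutation $\phi\iota$ has a $3$-cycle for each internal vertex. Its other cycles correspond to the boundary circles: a circle with $r$ trivalent vertices and $k_j$ marked points gives a cycle of length $2r+k_j$. A cycle contributes $2$ to the determinant if its length is odd, and $0$ otherwise. It remains to use Euler's formula $e_I-l=v_I+g-1$.
\end{proof}

A \emph{bridge} is an internal edge with both ends on the boundary, or a boundary edge joining two distinct marked points. Contracting an edge of a critical graph produces a boundary node exactly when the edge is a bridge.

\begin{lemma}\label{lem:sign}
We have $\sum_\kappa\varepsilon_\kappa=2^{-v_I}\rho_G$.
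\end{lemma}

\begin{proof}
Put $S_G=\sum_\kappa\varepsilon_\kappa\,d\ell$. We must show that $S_G=2^{-v_I}\nu_G$.

\emph{Step 1: expansion.} Induction on the number of sides of face $i$ gives
\[
(1+\theta_1)(1+\theta_2)\cdots=e^{\Omega_i}(1+dp_i).
\]
The odd part of the right-hand side is $e^{\Omega_i}dp_i$. Consequently
\begin{equation}\label{eq:expand}
\nu_G=\sum\ \bigwedge_{i=1}^l\ \bigwedge_{\text{chosen sides $a$ of face $i$}}\theta_a,
\end{equation}
where the sum is over all ways to choose one side of every edge so that each face has an odd number of chosen sides. By this parity condition it does not matter which side of a face comes first.

\emph{Step 2: walls.} Let two cells $G$ and $G'$ meet along a wall in the moduli space of smooth surfaces. In either cell, write $\theta$ for the differential of the length of the edge that contracts on the wall, and identify the other edges. The gradings extend across the wall and the canonical orientation is continuous, so $S_G=-S_{G'}$. We check that $2^{-v_I}\nu$ behaves in the same way.

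For a corner $c$ at the non-generic vertex of the wall graph, let $N_c$ be the sum \eqref{eq:expand} for that graph, with an extra chosen side $\theta$ inserted at $c$. If two corners $c,c'$ are separated by an internal half-edge $h$, then
\[
N_c=-N_{c'}.
\]
Indeed, one side of $h$ is next to $c$ and the other is next to $c'$. Moving $\theta$ from $c$ to $c'$ and choosing the other side of $h$ is a bijection between the monomials of the two sums. It transposes the factors $\theta$ and $d\ell_h$.

Number the corners at the non-generic vertex consecutively. There are three kinds of wall.
\begin{itemize}
\item At a four-valent internal vertex, the two cells have $\nu=N_1+N_3$ and $\nu=N_2+N_4=-(N_1+N_3)$.
\item At a boundary vertex with two internal half-edges, they have $\nu=N_2$ and $\nu=N_1+N_3=-2N_2$. The second cell has one more internal vertex.
\item At a marked point lying on a trivalent boundary vertex, they have $\nu=N_1$ and $\nu=N_2=-N_1$.
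\end{itemize}
In each case $2^{-v_I}\nu$ changes sign. Thus it suffices to prove the lemma for one cell in each connected component of the moduli space of ungraded smooth surfaces.

\emph{Step 3: bridges.} We use induction on the number of edges. For the disk with $k=l=1$, both forms equal $dp_1$. Every other component has a cell with a bridge $e$. If $g>0$, pinch a non-separating arc. If $g=0$ and $l>1$, pinch an arc that separates $z_1$ from the other $z_i$. If $g=0$ and $l=1$, every edge is a bridge.

A side $a$ of $e$ lies in its face between two boundary edges $f,f'$. Let $G_a$ be obtained by contracting $e$, normalizing, and erasing the half-node on side $a$, so that $f$ and $f'$ merge. The other half-node becomes a marked point; if $e$ is a boundary edge, it lies on a ghost, which we drop. Put $t=\ell_e$ and $\xi_a=\ell_f$. The monomials in \eqref{eq:expand} that choose $a$ contain the factor
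\[
d\ell_f\wedge d\ell_e\wedge d\ell_{f'}=d\xi_a\wedge dt\wedge d(\ell_f+\ell_{f'}).
\]
Removing $d\xi_a\wedge dt$ leaves exactly the monomials of $\nu_{G_a}$. This gives the first of the identities
\[
\nu_G=\sum_a d\xi_a\wedge dt\wedge\nu_{G_a},\qquad S_G=\sum_a d\xi_a\wedge dt\wedge S_{G_a}.
\]
The second follows from (A) and \eqref{eq:or}, by sorting the gradings according to their illegal side. If $f=f'$, the term $a$ is absent from both sums: no monomial chooses $a$, and a disk without boundary marked points has no grading.

The graph $G_a$ has fewer edges than $G$ and the same number of internal vertices. If it is disconnected, then $\nu$ and $S$ both factor over its components, with the same sign from reordering the faces. This completes the induction.
\end{proof}

The two lemmas together give
\begin{equation}\label{eq:weight}
\sum_\kappa\varepsilon_\kappa\rho_G=2^{-v_I}\rho_G^2=
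\begin{cases}2^{v_I+g+b-1},&\text{if $G$ is odd},\\0,&\text{otherwise}.\end{cases}
\end{equation}

\subsection{Collars}

Fix generic perimeters and exponents $a_i$ with sum $n$. We first put the boundary conditions in a form suited to Stokes' theorem.

\begin{lemma}\label{lem:prep}
The relative Euler number can be computed on $(K,\partial K)$, with a piecewise smooth section that depends only on the base. For this we replace all $\LL_i$ by a common power $\LL_i^{\otimes d}$ and divide the result by $d^n$.
\end{lemma}

\begin{proof}
Let $d$ be a common number of branches of the $s_{ij}$, counted with multiplicity. The product of the branches of $s_{ij}$ is a single-valued section of $\LL_i^{\otimes d}$, and these products have no common zero on the boundary. Extend the $s_{ij}$ generically to the interior. The zero divisor of a product is the sum of the divisors of its branches, so the Euler number is multiplied by $d^n$. By (C) and (D) the new section $s$ descends to $\partial K$. The map to $K$ has degree one, so the Euler number is unchanged.

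The bases of one combinatorial type are parameterized by a polytope $B$ of edge lengths, modulo a finite group. Each closed cell of $\partial K$ maps affinely onto such a polytope, by adding the lengths of the segments that merge when illegal half-nodes are erased. Erasing commutes with contracting edges. Hence $s$ is continuous on each $B$, and each proper face of $B$ maps affinely onto a base polytope of smaller dimension, compatibly with $s$.

Now approximate $s$ by induction on $\dim B$. The approximations already chosen define a piecewise smooth section on $\partial B$. Extend it to $B$, close to $s$, by a partition of unity, and average over the finite group. A close enough approximation is homotopic to $s$ through nowhere vanishing sections.
\end{proof}

Passing to $\LL_i^{\otimes d}$ also multiplies each curvature form by $d$, so we omit $d$ from the notation.

Let $G$ be a graded critical nodal graph of type $(g,\ok,l)$, not necessarily odd. Define a polytope $Q_G$ as follows. Its coordinates are the lengths $\ell_e\ge0$ of the non-ghost edges, subject to the given perimeters, and, for each boundary edge $e$ with $m=m(e)>0$, numbers
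\begin{equation}\label{eq:ballot}
0\le\xi_1\le\dots\le\xi_m\le\ell_e,\qquad 0\le\eta_1\le\dots\le\eta_m\le\ell_e,\qquad \xi_j\le\eta_j.
\end{equation}
The $\xi_j$ are the positions of the illegal half-nodes on $e$. Forgetting the $\eta_j$ maps $Q_G$ onto the closed cell of $G$ in $K$. We pull back $E$ by this map, and also $s$ when $G$ has a node.

Each node lowers the total dimension of the moduli spaces of the $G_i$ by two and supplies two coordinates, so $\dim Q_G=2n$. Put $t_j:=\xi_j-\eta_j\le0$, and orient $Q_G$ by
\begin{equation}\label{eq:orQ}
\prod_{\text{nodes}}(d\xi_j\wedge dt_j)\wedge\prod_i\oo_{G_i}.
\end{equation}
One can think of $t_j$ as the length of a bridge, continued to negative values.

Next we define a connection on $\LL_i$ over $Q_G$. Let $x_v$ be the positions of the corners of the $i$-th face, in counterclockwise order and including the illegal half-nodes. If $v$ is the $j$-th illegal half-node of an edge, let $y_v$ be the position of the point $\eta_j$ of that edge. For all other corners put $y_v=x_v$. The \emph{weights} $w_v:=y_{v+1}-y_v$ have sum $p_i$. If $u$ is the position of a point on the boundary of the face, then
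\begin{equation}\label{eq:conn}
\alpha_i:=p_i^{-2}\sum_v w_v\,d(u-x_v)
\end{equation}
is a connection form on the circle bundle of $\LL_i^*$, with integral $1$ along the fiber. So the Chern form of $\LL_i$ is
\[
\omega_i=d\alpha_i=p_i^{-2}\sum_v dx_v\wedge dw_v.
\]
When all $\eta_j=\xi_j$, the weight of a corner is the length of the segment following it. This is Kontsevich's connection, which is defined on the whole of $K$.

\begin{proposition}\label{prop:collar}
We have
\[
\int_{\oM_{g,\ok,l}}e(E,s)=\sum_G\frac1{|\Aut G|}\int_{Q_G}\prod_i\omega_i^{a_i},
\]
where $G$ runs over the graded critical nodal graphs of type $(g,\ok,l)$, and automorphisms preserve the grading.
\end{proposition}

\begin{proof}
Put $\omega=\prod\omega_i^{a_i}$. Let $\Phi$ be Chern's transgression form on the complement of the zero section of $E$ \cite{Che45}. It satisfies $d\Phi=-\omega$, and it is natural under pull-back of bundles with connection. The relative Euler number is
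\[
\int_K\omega+\int_{\partial K}s^*\Phi,
\]
and the top cells of $K$ are the $Q_G$ without nodes. If $G$ has a node, then $s$ is defined and nowhere zero on all of $Q_G$, so by Stokes' theorem
\[
0=\int_{Q_G}\omega+\int_{\partial Q_G}s^*\Phi.
\]
Add these identities, with weights $1/|\Aut G|$. It remains to show that the integrals of $s^*\Phi$ over the facets that occur sum to zero.

Since the perimeters are generic, each facet is given by exactly one of the equations below, where $\xi_0=\eta_0=0$ and $\eta_{m+1}=\ell_e$. The pairings that we describe are natural, so they respect the automorphism weights.

\emph{Case 1: $\xi_j=\xi_{j-1}$.} Two corners coincide, and only the sum of their weights enters \eqref{eq:conn}. This sum does not involve $\eta_j$, and neither does $s$. So $s^*\Phi$ is pulled back from a space of dimension $2n-2$, and it vanishes.

\emph{Case 2: $\eta_j=\eta_{j+1}$.} The weight of the $j$-th half-node is zero, so \eqref{eq:conn} does not involve $\xi_j$. Neither does $s$, which depends only on the base. Again $s^*\Phi=0$.

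\emph{Case 3: $\ell_e=0$, where $m(e)=0$ and $e$ is not a bridge of its component $G_i$.} For graphs without nodes these facets are interior to $K$ and do not occur. In general, $e$ is not a loop bounding a face, since the perimeters are positive. So the facet comes from an interior wall of the moduli space of $G_i$, possibly one where a boundary circle contracts. The cell on the other side of the wall gives a second facet with the same connection and section and the opposite orientation. The two cancel.

\emph{Case 4: $\ell_e=0$, where $m(e)=0$ and $e$ is a bridge; or $\xi_j=\eta_j$.} Contracting the bridge gives a graded critical nodal graph $G'$ with one more node. Conversely, any node of $G'$ can be opened into a bridge. If its legal half-node lies on a ghost, the bridge is a boundary edge joining the other two points of the ghost. Otherwise it is an internal edge. By (A) this is a bijection between graded graphs with a distinguished such bridge and graded graphs with a distinguished node. It preserves the type $(g,\ok,l)$.

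Let $f,f'$ be the edges that merge at the new illegal half-node, which has some number $j$ on the merged edge. On the locus $\xi_j=\eta_j=\ell_f$, the inequalities \eqref{eq:ballot} for the merged edge split into those for $f$ and for $f'$. This identifies the facet $\ell_e=0$ of $Q_G$ with the facet $t_j=0$ of $Q_{G'}$, together with their connections and sections. By \eqref{eq:or}, the orientation of $Q_G$ is given by the expression \eqref{eq:orQ} for $G'$, with $\ell_e$ in place of $t_j$. Since $\ell_e\ge0$ and $t_j\le0$, the two facets have opposite orientations and cancel.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:comb}}

Multiply Proposition~\ref{prop:collar} by $\prod p_i^{2a_i}/a_i!$ and sum over the $a_i$. For generic $p$ we get
\begin{equation}\label{eq:vol}
2^{\frac{g+k-1}2}\sum_{a_1,\dots,a_l}\langle\tau_{a_1}\cdots\tau_{a_l}\sigma^{\ok}\rangle^o_g\prod_i\frac{p_i^{2a_i}}{a_i!}
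=\sum_G\frac1{|\Aut G|}\int_{Q_G}\frac{(\sum_i p_i^2\omega_i)^n}{n!}.
\end{equation}
A boundary edge $e$ starting at position $x$ contributes $dx\wedge d\ell_e+\sum_j d\xi_j\wedge dw_j$ to $\sum p_i^2\omega_i$, where $w_j=\eta_{j+1}-\eta_j$. Hence
\[
\sum_ip_i^2\omega_i=\Omega+\sum_{\text{nodes}}d\xi_j\wedge dw_j,
\]
where $\Omega$ is the sum of the forms $\Omega$ of the non-ghost components. If $G$ has $r$ nodes, the change of variables from $w$ to $\eta$ is triangular, and the integrand in \eqref{eq:vol} equals
\[
\frac{\Omega^{n-r}}{(n-r)!}\wedge\prod_{\text{nodes}}d\xi_j\wedge dt_j .
\]

The region \eqref{eq:ballot} is a union of simplices of volume $\ell_e^{2m}/(2m)!$. There is one for each interlacing of the $\xi$'s and $\eta$'s in which every $\xi_j$ precedes $\eta_j$, that is, for each Dyck word. So its volume is $C_m\ell_e^{2m}/(2m)!$.

Now multiply \eqref{eq:vol} by $e^{-\sum\lambda_ip_i}$ and integrate over $p\in\mathbb R_{>0}^l$. Since
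\[
\int_0^\infty\frac{p^{2a}}{a!}e^{-\lambda p}\,dp=\frac{2^a(2a-1)!!}{\lambda^{2a+1}},
\]
the left-hand side becomes that of \eqref{eq:main}. On the right, the edge lengths become independent variables, with constant density $\prod_i\varepsilon_{\kappa_i}\rho_{G_i}$. Here the product is over the non-ghost components and $\kappa_i$ is the grading of $G_i$. The integral over the length of an internal edge is $(\lambda_i+\lambda_j)^{-1}$. For a boundary edge it is
\[
\int_0^\infty C_m\frac{\ell^{2m}}{(2m)!}e^{-\lambda_i\ell}\,d\ell=C_m\lambda_i^{-2m-1}.
\]
Thus each edge gives $\lambda(e)$.

Finally, the weighted sum over graded graphs is the weighted sum over ungraded graphs of the sums over their gradings. By (A) the components are graded independently, and a ghost has a single grading. So \eqref{eq:weight} gives the right-hand side of \eqref{eq:main}. \qed

\begin{remark}
For $g=l=1$ and $k=0$, the only odd graph is a disk with one legal and one illegal half-node attached to each other. Its polytope is the triangle $0\le\xi\le\eta\le p$, of area $p^2/2$. This recovers the known value $\langle\tau_1\rangle^o_1=1/2$.
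\end{remark}

\section{Matrix model}\label{sec:matrix}

Let $\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_M)$ have positive entries, and let $\Theta$ be a complex $N\times N$ matrix. Let $H$ range over Hermitian $M\times M$ matrices and $Z$ over complex $N\times N$ matrices. Denote by $\langle\,\cdot\,\rangle$ the average with respect to the Gaussian probability measure proportional to
\[
e^{-\frac12\tr H^2\Lambda-\frac12\tr Z\oZ^t}\,dH\,dZ.
\]
The non-zero pairings are $\langle h_{ij}h_{ji}\rangle=2/(\lambda_i+\lambda_j)$ and $\langle z_{ij}\overline z_{ij}\rangle=2$. Inside the determinant below, $\Lambda$ and $H$ act on the first factor of $\mathbb C^M\otimes\mathbb C^N$, and $Z$ and $\oZ^t$ act on the second. Put
\[
A:=\Lambda+\sqrt{\Lambda^2-\oZ^t}.
\]
Averages are computed term by term, as formal series in $\Lambda^{-1}$ and $\Theta$.

\begin{theorem}[\cite{ABT17}]\label{thm:matrix}
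Under the substitution $t_a=(2a-1)!!\tr\Lambda^{-2a-1}$, $q_j=\tr\Theta^j$, we have
\[
\widetilde\tau^o=\left\langle e^{\frac16\tr H^3+\frac16\tr Z^3+\frac12\tr\oZ^t\Theta}\,\det\frac{A-H+Z}{A-H-Z}\right\rangle.
\]
\end{theorem}

\begin{proof}
The generating function of the Catalan numbers gives
\[
A^{-1}=\sum_{m\ge0}2^{-2m-1}C_m\,\Lambda^{-2m-1}\otimes(\oZ^t)^m.
\]
Expanding the logarithm, we have
\[
\log\det\frac{A-H+Z}{A-H-Z}=2\sum_{r\ge1}\frac1r\sum_Y\tr(Y_1A^{-1}\cdots Y_rA^{-1}),
\]
where $Y$ runs over the words in the letters $H,Z$ with an odd number of $Z$'s.

Draw each term of this sum as an oriented boundary circle. It has an internal half-edge for each $H$, a legal point for each $Z$, a boundary edge for each $A^{-1}$, and an illegal half-node for each $\oZ^t$. Draw $\frac16\tr H^3$ as an internal vertex and $\frac16\tr Z^3$ as a ghost. In Wick's formula, a pairing of two $H$'s creates an internal edge. A pairing of a $Z$ with a $\oZ^t$ on a circle creates a node. A pairing of a $Z$ with $\frac12\tr\oZ^t\Theta$ replaces that $Z$ by $\Theta$ and creates a marked point.

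The logarithm of the average is the sum of the connected diagrams, weighted by the inverse orders of their automorphism groups. The diagrams without boundary sum to $F^c$ by \eqref{eq:closed}. The others are exactly the odd critical nodal graphs, with unlabeled faces and marked points. Labeling them divides the weights by $k!\,l!$.

The indices in $\{1,\dots,M\}$ are constant on faces, and summing over them produces the variables $t_a$. The indices in $\{1,\dots,N\}$ run along the oriented boundary. At a node, the pairing joins the arc arriving at either half-node to the arc leaving the other. These index loops are therefore the boundary circles of the smoothed surface, and they contribute $\prod_j\tr\Theta^{k_j}$.

It remains to compare the powers of two. Let $G$ have $r$ nodes. Apart from $\prod\lambda(e)$, each internal vertex and each ghost gives $\frac12$. Each internal edge, each node and each non-ghost circle gives $2$. A non-ghost boundary edge gives $2^{-2m(e)-1}$. The total is $2^{-r+\sum w_i}$, where $w_i=-1$ for a ghost and otherwise
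\[
w_i=e_I(G_i)-v_I(G_i)+b(G_i)-e_B(G_i),
\]
with $e_B$ the number of boundary edges. For a non-ghost component with $k'$ legal points and $l'$ faces, we have $e_B=2e_I-3v_I+k'$ and $e_I-v_I-l'=g(G_i)-1$. So for every component, ghosts included,
\[
w_i=\big(v_I(G_i)+g(G_i)+b(G_i)-1\big)-\big(2g(G_i)-2+k'+l'\big).
\]
Since $g-1=r+\sum(g(G_i)-1)$ and $k=\sum k'-r$, we obtain
\[
-r+\sum_iw_i=\sum_i\big(v_I(G_i)+g(G_i)+b(G_i)-1\big)-(2g-2+k+l).
\]
But $2g-2+k+l=\frac{g+k-1}2+\sum a_i$, which is the exponent of two on the left-hand side of \eqref{eq:main}. By Theorem~\ref{thm:comb}, the connected diagrams with boundary sum to $\widetilde F^o$.
\end{proof}

Taking $\Theta$ to be a scalar matrix gives the matrix model of \cite{ABT17} for the refined numbers, in which a surface with $b$ boundary circles has weight $N^b$.

\end{document}
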